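# Two interacting particles in a random potential: Proof of an unbounded enhancement for random on-site interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two particles in the one-dimensional Anderson model with an on-site interaction that varies independently from site to site. Its distribution may have any mean and an arbitrarily small width. We prove that, at weak disorder, the particles travel a fixed fraction of a chain whose length is an arbitrarily large multiple of the single-particle localization length $\lambda_1$. The enhancement factor $\lambda_2/\lambda_1$ therefore diverges. No random matrix assumption is made, and all correlations between the interaction matrix elements are kept. The proof gives no rate of divergence and does not cover a strictly uniform interaction.

## I. INTRODUCTION

A particle in a weakly disordered chain is confined to a distance $\lambda_1$. For two interacting particles (TIP) with on-site interaction $U$, Shepelyansky [1] predicted the much larger length

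$$\lambda_2\sim U^2\lambda_1^2 .\tag{1}$$

He replaced the Hamiltonian by a random matrix model (RMM), in a way that does not distinguish attractive, repulsive and random interactions. Imry [2] reached the same conclusion by block scaling, and Dorokhov [3] had found a related effect for bound pairs.

Whether $\lambda_2/\lambda_1$ really diverges has been disputed ever since. Römer and Schreiber [4] attributed the enhancement seen in transfer matrix data to finite system size. Vojta, Römer and Schreiber [5] raised two objections to the RMM:

- (A) For uniform $U$, their numerical typical matrix element decays roughly as $\lambda_1^{-2}$, which would remove the divergence.
- (B) Even when the matrix elements have the assumed size, neglecting their correlations can produce a spurious enhancement.

Later work supports an enhancement but disagrees on its size [6–9]. It is numerical or heuristic. The rigorous results [10] establish localization at strong disorder or weak interaction. We know of no proof that an on-site interaction makes $\lambda_2/\lambda_1$ unbounded in the Anderson chain.

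Here we give such a proof for a random on-site interaction $U_x$. It covers the case $U_x\in[-U,U]$ examined in Ref. [5]. It also covers the Hubbard interaction with an arbitrarily weak inhomogeneity, studied on a clean chain in Ref. [11]. For these interactions, the correlations in (B) do not destroy the effect.

We use the projection onto doubly occupied sites of von Oppen, Wettig and Müller [12], and the single-particle scaling limit of Ref. [13]. The main new steps show that the amplitude for returning to a collision is spread over many sites, and that repeated collisions then form an irreducible Markov chain.

Section II states the result. Section III treats the motion between collisions, section IV a single collision, and section V their combination. Section VI discusses what remains open.

## II. THE MODEL AND THE RESULT

### A. Statement

The chain has sites $x=1,\dots,L-1$ and hard walls. The single-particle Hamiltonian is

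$$(h\psi)(x)=\psi(x+1)+\psi(x-1)+w\,\omega_x\psi(x),$$

where the $\omega_x$ are i.i.d. and bounded, with mean 0 and variance 1. We put $\lambda_1=8/w^2$, the usual weak-disorder value near the band center. With $\Pi|x\rangle=|x,x\rangle$, the TIP Hamiltonian is

$$H=H_0+\Pi U\Pi^*,\qquad H_0=h\otimes1+1\otimes h,\qquad U=\mathrm{diag}(U_x).$$

The $U_x$ are i.i.d. and independent of $\omega$. They have a fixed bounded density supported in $[-\bar U,\bar U]$.

We start both particles on the same site and measure the mean displacement

$$\Lambda(t)=\frac1{L-1}\sum_{x,x_1,x_2}|x_1-x|\,\Big\langle\,\big|\langle x_1,x_2|e^{-itH}|x,x\rangle\big|^2\Big\rangle ,$$

where the outer brackets denote the disorder average. The initial state is symmetric, so this describes bosons or a spin singlet. We define $\lambda_2=\sup_{L,t}\Lambda(t)$. Without interaction, this is the spreading length of a single particle.

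**Theorem.** *Fix $\sigma,\varepsilon>0$, and let $w\to0$ with $w^2L\to\sigma^2$. There is a $T<\infty$ such that, for all sufficiently small $w$,*

$$\max_{t\le TL}\Lambda(t)\ \ge\ \Big[\frac1{(4+\bar U)^2}-\varepsilon\Big]L .\tag{2}$$

*Since $L/\lambda_1\to\sigma^2/8$ and $\sigma$ is arbitrary,*

$$\lim_{w\to0}\lambda_2/\lambda_1=\infty .$$

A diagonal argument allows the inhomogeneity to vanish. For every $U_0$ there is a $\delta(w)\to0$ such that $\lambda_2/\lambda_1\to\infty$ for $U_x$ uniform on $[U_0-\delta(w),U_0+\delta(w)]$.

### B. Reduction to doubly occupied sites

If (2) fails for every $T$, it fails along a sequence on which $T\to\infty$. We take all limits $L\to\infty$ along a free ultrafilter on that sequence. It then suffices to prove

$$\limsup_{\eta\to0}\ \lim_L\ \frac{2\eta}{L^2}\int_0^\infty e^{-2\eta t/L}\Lambda(t)\,dt\ \ge\ (4+\bar U)^{-2}.\tag{3}$$

Let $z=E+\zeta/L$ with $\eta=\mathrm{Im}\,\zeta>0$, and let $O$ be the projection onto $x_1/L\in I$ for an interval $I$. Define

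$$K(\zeta)=\Pi^*(H_0-z)^{-1}\Pi,\qquad \Theta=L^{-1/2}(H_0-z)^{-1}\Pi,\qquad K_O=\eta\,\Theta^*O\Theta .$$

Then $0\le K_O\le\mathrm{Im}\,K$, with equality on the right for $O=1$. The identity $(H-z)^{-1}\Pi=(H_0-z)^{-1}\Pi(1+UK)^{-1}$ and Plancherel's theorem give

$$\frac{2\eta}L\int_0^\infty e^{-2\eta t/L}\big\|Oe^{-itH}|x,x\rangle\big\|^2dt=\frac1\pi\int Q_{xx}\,dE,\tag{4}$$

where $Q=(1+UK)^{-1*}K_O(1+UK)^{-1}$.

### C. The limiting algebra

From now on $E$ is uniform on $(-4,4)$ and is included in $\langle\cdot\rangle$. Consider norm-bounded sequences of random matrices on the chain, with

$$\tau(X)=\lim_L L^{-1}\langle\mathrm{tr}\,X\rangle,\qquad \|X\|_j=\tau(|X|^j)^{1/j}.$$

Modulo sequences with $\|X\|_2=0$, they form a finite von Neumann algebra $\mathcal M$, the tracial ultraproduct.

A sequence is *tight* if the mean fraction of its singular values above $C$ tends to zero as $C\to\infty$, uniformly in $L$. Tight sequences define operators affiliated with $\mathcal M$. We use the following standard facts [14].

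- Affiliated operators form a $*$-algebra, in which every operator with trivial kernel is invertible.
- Sums, products, adjoints and such inverses are continuous for convergence in measure, and are respected by the limit $L\to\infty$.
- Fatou's lemma holds for both kinds of limit.

Let $r=x/L$, and write the cyclic shift as $e^{ip}$, so that $p$ is the total momentum. The slow part of the disorder is the sequence

$$u=(\hat\omega_n)_{n\in\mathbb Z},\qquad \hat\omega_n=L^{-1/2}\sum_x\omega_xe^{-2\pi inx/L}.$$

We need two subalgebras of $\mathcal M$.

- $\mathcal B$ is generated by $E,u,r,p$. It is commutative and consists of the bounded functions $b(E,u,r,p)$, which we call *symbols*. We write $\mathbb S$ for the $\tau$-preserving conditional expectation onto $\mathcal B$.
- $\mathcal L$ is generated by $E,U,p$. Comparing moments identifies it with the algebra of translation-covariant operators on $\ell^2(\mathbb Z)$ that depend on $E$ and $(U_x)$.

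We write $\mathbb E$ for the average over $U$ alone. It maps $\mathcal L$ into $\mathcal B$.

The substitution $E\to E+s/L$ defines a $\tau$-preserving automorphism $\theta_s$. It fixes every element of $\mathcal B$ and $\mathcal L$, and it sends $K(\zeta)$ to $K(\zeta+s)$.

Finally, we call $X\in\mathcal M$ *diffuse* if

$$\lim_LL^{-1}\Big\langle\sum_{x,y}|X_{xy}|^4\Big\rangle=0 .$$

This limit is at most $\|X\|^2\|X\|_2^2$. Diffuseness therefore survives bounded $\|\cdot\|_2$-limits. Approximation by band matrices shows that it also survives multiplication by $\mathcal B$ and $\mathcal L$, and that it implies $\mathbb SX=0$.

## III. THE MOTION BETWEEN COLLISIONS

### A. Single-particle states

Let $\epsilon_1>\epsilon_2>\cdots$ be the eigenvalues of $h$, with real normalized eigenfunctions $\psi_a$. Put $k_a=\pi a/L$ and $\xi_a=(\hat\omega_{a+n})_{n\in\mathbb Z}$.

Call wave numbers $k,k',\dots$ *separated* if $0,\pm2k,\pm2k',\dots$ stay a fixed distance apart modulo $2\pi$. In that case the central limit theorem shows that $u,\xi,\xi',\dots$ converge to independent Gaussian sequences.

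**Lemma 1.** *Let $a,b$ be independent and uniformly distributed.*

*(a) One can write*

$$\epsilon_a=2\cos k_a+d_a/L,\qquad \psi_a(x)=\sqrt{2/L}\;\mathrm{Im}\big[A_a(x/L)e^{ik_ax}\big]$$

*so that $(k_a,u,\xi_a,d_a,A_a)$ converges in law, uniformly in the argument of $A_a$. In the limit, $d$ and $A$ are measurable functions of $(k,u,\xi)$, and $A$ is continuous and nowhere zero.*

*(b) For fixed $(n,m)\ne(0,0)$, the variable $L(\epsilon_{a+n}+\epsilon_{b+m}-\epsilon_a-\epsilon_b)$ has a limit law with no atom at zero.*

*Proof.* Part (a) is the scaling limit of Ref. [13], taken jointly with the noise. At energy $2\cos k_a+d/L$, write the solution vanishing at $0$ as $\psi(y)=\mathrm{Im}(A_xe^{ik_ay})$ for $y=x-1,x$. Then $A_1=1$ and

$$A_{x+1}-A_x=\frac{d/L-w\omega_x}{2i\sin k_a}\big(A_x-\bar A_xe^{-2ik_ax}\big).$$

Let $k_a\to k\notin\{0,\pi/2,\pi\}$. The normalized partial sums of $\omega_x$ and $\omega_xe^{-2ik_ax}$ converge to independent real and complex Brownian motions $B$ and $Z$. The Fourier coefficients of $dB$ and $dZ$ are $u$ and $\xi$.

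Solutions of a linear stochastic equation converge jointly with its driving terms when these are $L^2$-bounded martingales or have bounded variation [15]. Hence $A$ converges to the solution of

$$dA=-i\mu A\,dr+is\,(A\,dB-\bar A\,dZ),\qquad \mu=\frac d{2\sin k},\quad s=\frac\sigma{2\sin k}.$$

Viewed as a real two-component system, the recursion extends holomorphically in $d$. Second-moment bounds and Cauchy's estimate make the convergence locally uniform in $d$.

Conservation of the Wronskian gives $A\neq0$ and

$$\partial_\mu\arg A(1)=-|A(1)|^{-2}\int_0^1|A|^2dr<0 .$$

By Sturm's theorem, $\epsilon_{a+n}$ corresponds to the root $\mu_n$ of $\arg A(1)=\pi n$. Now $e^{i\mu r}A$ solves the equation with $\mu=0$ and a rotated noise. So the law of $\arg A(1)+\mu$, as a process in $s$, does not depend on $\mu$. By monotonicity, the root almost surely exists for all real $s$, and it is simple. Normalizing $A$ proves (a).

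The terms of degree $j$ in the Picard series have $L^2$ norm at most $C^j/\sqrt{j!}$. The solution is thus almost surely entire in $(\mu,s)$, and $\mu_n(s)$ is real analytic with $\mu_n(0)=-\pi n$. The limit in (b) is

$$\sigma\,\frac{\mu_n(s)-\mu_0(s)}s+\sigma\,\frac{\mu'_m(s')-\mu'_0(s')}{s'} .$$

Say $n\ne0$. The first term has a pole at $s=0$, so it is a nonconstant analytic function of $s>0$. Since $s$ has a density and is independent of $s'$ and the noises, (b) follows. ∎

By (a) and Lusin's theorem, $d_a$ and $A_a$ can be approximated in probability by continuous functions of $k_a$ and finitely many components of $u$ and $\xi_a$.

### B. The pair Green function

Put $\phi_{ab}(x)=\sqrt L\,\psi_a(x)\psi_b(x)$ and

$$M_g=\sum_{a,b}g\big(L(\epsilon_a+\epsilon_b-E)\big)\,\phi_{ab}\phi_{ab}^T .$$

Then $K(\zeta)=M_g$ for $g(e)=(e-\zeta)^{-1}$. Let $\mathcal D$ be a set of pairs that does not depend on $E$. Averaging over $E$ bounds its contribution to $\|M_g\|_1$ by

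$$m(\mathcal D)\int|g|,\qquad m(\mathcal D)=L^{-2}\Big\langle\sum_{(a,b)\in\mathcal D}\|\phi_{ab}\|^2\Big\rangle\le1 .\tag{5}$$

Let $\mathcal G=\{(k,k')\in(0,\pi)^2:k\ne k',\ k+k'\neq\pi\}$. We will discard *atypical* pairs in two steps. First we discard those for which $(d_a,A_a)$ or $(d_b,A_b)$ is not close to a suitable compact set. Then we discard those with $(k_a,k_b)$ outside a compact subset of $\mathcal G$. Their weight $m$ can be made arbitrarily small. The first step uses Lemma 1 and $\sum_b\|\phi_{ab}\|^2=L$, and in the second step $\|\phi_{ab}\|$ is bounded.

On the clean infinite chain, with $c=4|\cos(p/2)|$, the pair Green function is

$$K_0=\int_0^{2\pi}\frac{dq}{2\pi}\,\frac1{c\cos q-E-i0}.$$

Let $P$ be the indicator of the open channels $|E|<c$, and put

$$\alpha=1/K_0,\qquad \kappa=(c^2-E^2)^{1/4}P .$$

Then $|\alpha|\le4$, $\alpha=-i\kappa^2$ on $P$, and $\alpha$ is real off $P$.

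**Lemma 2.** *$K(\zeta)$ is tight. In measure, $K(i\eta)\to K_0$ as $\eta\to\infty$, and $\mathrm{Im}\,K(i\eta)\to0$ as $\eta\to0$.*

*Proof.* We use a matrix form of Boole's inequality. Let $F$ be the Cauchy transform of a positive matrix measure with total trace $m$, and let $y>0$. The function $\log|\det(1-iF/y)|$ is harmonic and nonnegative. Its behavior at $i\infty$ shows that its integral over a horizontal line is $\pi m/y$. Since $|1-iF/y|^2\ge1+|F|^2/y^2$,

$$\int\mathrm{tr}\log\big(1+|F|^2/y^2\big)\,dE\le2\pi m/y .\tag{6}$$

This proves tightness.

Let $h^\circ$ be the clean Hamiltonian with periodic boundary conditions, and $K^\circ$ its pair Green function. Approximate $A_a$ in $L^2$ by a smooth function supported in $(0,1)$. This shows that most $\psi_a$ are close to vectors on which $h^\circ-\epsilon_a$ is $O(1/L)$. Hence $\|e^{-itLh}-e^{-itLh^\circ}\|_2\to0$ as $t\to0$.

Plancherel's theorem and $\mathrm{Im}\,K=\eta\Theta^*\Theta$ now give

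$$\lim_{\eta\to\infty}\lim_L L^{-1}\int_{\mathbb R}\mathrm{tr}\,\big|\mathrm{Im}\,[K(i\eta)-K^\circ(i\eta)]\big|\,dE=0$$

in disorder mean. The matrix $K(2i\eta)-K^\circ(2i\eta)$ is a Cauchy transform of this imaginary part. Applying (6) to its positive and negative parts shows that it tends to zero in measure. Poisson summation gives $K^\circ=K_0[1+O(e^{-c'\eta})]$ in the limit, for some $c'>0$.

For the last claim, the levels within $\sqrt\eta/L$ of $E$ contribute a matrix of mean rank $O(\sqrt\eta L)$. All other levels contribute $O(\sqrt\eta)$ to $\|\mathrm{Im}\,K\|_1$. ∎

### C. Absence of refocusing

**Lemma 3.** *There is a von Neumann algebra $\mathcal W\supset\mathcal B$ of $U$-independent elements with the following properties.*

*(a) $X-\mathbb SX$ is diffuse for every $X\in\mathcal W$.*

*(b) $K(\zeta)-K_0$ and $K_O$ are affiliated with $P\mathcal WP$.*

*Proof.* Put $e_{ab}=L(2\cos k_a+2\cos k_b-E)$. A *packet matrix* is a finite sum of matrices

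$$X_{xy}=\frac{\chi(x/L)\chi'(y/L)}L\sum_{a<b}v(k_a,k_b,e_{ab},u,\xi_a,\xi_b)\,e^{ip_{ab}x-ip'_{ab}y}.\tag{7}$$

Here $\chi,\chi'\in C_c^\infty(0,1)$, and $p_{ab},p_{ab}'$ are of the form $\pm k_a\pm k_b$ with two fixed choices of signs. The function $v$ is bounded, uniformly continuous, and depends on finitely many variables. It vanishes unless $(k_a,k_b,e_{ab})$ lies in a compact subset of $\mathcal G\times\mathbb R$.

*Products.* The identity

$$2\cos q_1+2\cos q_2=4\cos\tfrac{q_1+q_2}2\cos\tfrac{q_1-q_2}2$$

shows that energy and total momentum determine $\{q_1,q_2\}$. The Jacobian is proportional to $\sin q_1-\sin q_2$ and does not vanish for $(|q_1|,|q_2|)\in\mathcal G$. So, at fixed $E$, two terms whose momenta differ by at most $N/L$ have the same signs, and their indices differ by $O(N)$. In particular, (7) has $O(L)$ terms.

The overlap of two packets decays faster than any power of $L$ times their momentum difference. By Schur's test, (7) is bounded in norm. In a product of two such matrices, the terms with momentum difference above $N/L$ have small norm for large $N$.

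In the remaining terms $(a',b')=(a+n,b+m)$ with $n,m$ bounded. Then $\xi_{a'},\xi_{b'}$ are shifts of $\xi_a,\xi_b$, and

$$e_{a'b'}=e_{ab}-2\pi(n\sin k_a+m\sin k_b)+o(1).$$

The product is therefore a norm limit of packet matrices. The same holds after multiplication by $e^{ip}$, or by bounded smooth uniformly continuous functions of $E$, of $r$, or of finitely many components of $u$.

Let $\mathcal W$ be generated by $\mathcal B$ and the packet matrices. By Kaplansky's density theorem, it suffices to prove (a) for (7).

*Fluctuating part.* Let $\bar v$ be the Gaussian average of $v$ over $\xi_a,\xi_b$, and let $\bar X$ be the corresponding matrix. Label pairs by $j$. For fixed $E$ and $x$, summation over $y$ gives

$$\sum_y\big\langle|X_{xy}-\bar X_{xy}|^4\big\rangle\le\frac C{L^3}\sum_{j_1,\dots,j_4}\frac{\big|\langle\delta v_{j_1}\delta v_{j_2}\delta v_{j_3}^*\delta v_{j_4}^*\rangle\big|}{\big(1+L|p'_{j_1}+p'_{j_2}-p'_{j_3}-p'_{j_4}|\big)^2},$$

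where $\delta v=v-\bar v$ and momenta are taken modulo $2\pi$. The sum over any one index is bounded. Quadruples whose eight wave numbers are not separated by $\delta$ therefore contribute $O(\delta)$. For all other quadruples, the numerator tends to zero uniformly by the central limit theorem. Thus $X-\bar X$ is diffuse.

*Mean part.* We may take $\bar v$ smooth in $(k,k',e)$. By Poisson summation,

$$\bar X_{xy}=\chi\chi'\sum_{\mathbf l\in2L\mathbb Z^2}\hat\nu(\mathbf n+\mathbf l),\qquad \nu=\pi^{-2}L\,\bar v\,dk\,dk',$$

where each component of $\mathbf n$ has the form $\pm x\pm y$. The transform $\hat\nu$ decays rapidly on the scale $L$.

Moreover, $\nu$ is an average of smooth measures on curves $2\cos k+2\cos k'=E'\ne0$. Their curvature is proportional to $E'(1-\cos k\cos k')$ and does not vanish. Stationary phase gives $|\hat\nu(\mathbf n)|\le C(1+|\mathbf n|)^{-1/2}$, uniformly in $L$.

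If the two choices of signs differ, one component of $\mathbf n$ is $\pm(x+y)$. It lies at a distance of order $L$ from $2L\mathbb Z$, so all entries tend to zero uniformly.

If the signs agree, only $\mathbf l=0$ survives. The entries are then uniformly small for large $|x-y|$. For fixed $x-y$ they converge to the Fourier coefficients of a symbol, namely $\chi\chi'$ times the limiting density of $p$ under $\nu$. In both cases $\bar X$ is a symbol plus a diffuse element, which proves (a).

*Proof of (b).* Put $\tilde e_{ab}=e_{ab}+d_a+d_b$. Then

$$K_O=\eta\sum_{a,a',b}\frac{(\psi_a,O\psi_{a'})\,\phi_{ab}\phi_{a'b}^T}{(\tilde e_{ab}-\bar\zeta)(\tilde e_{a'b}-\zeta)} .$$

The states $\psi_a\otimes\psi_b$ are orthonormal. So, by (5), discarding atypical pairs and cutting off large $|\tilde e_{ab}|$ changes $\Theta$ little in $\|\cdot\|_2$, and hence $K_O$ little in $\|\cdot\|_1$.

There remain $O(L)$ terms of bounded trace norm, with $|a-a'|$ bounded. Their coefficients are asymptotically continuous functions of $e_{ab}$ and of the $d$'s and $A$'s. Approximating these by Lemma 1 shows that $K_O$ is a $\|\cdot\|_1$-limit of packet matrices. The same argument applies to $K(\zeta)-K(\zeta')$.

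Packet matrices satisfy $X=PXP$, because their momenta are open channels. Finally, let $\zeta'\to i\infty$ and use Lemma 2. ∎

### D. No part of the chain decouples

**Lemma 4.** *If a real symbol $f(E,u,r)$ commutes with every $K(\zeta)$, then it does not depend on $r$.*

*Proof.* Let $F$ be a spectral projection of $f$. It commutes with $M_g$ when $g$ is a Poisson kernel, and hence, by (5), for every $g\in L^1$. Suppose that

$$\beta=\int_0^1F\,dr\int_0^1(1-F)\,dr$$

is not zero as a function of $(E,u)$.

For $b\in\mathcal B$, the automorphisms $\theta_s$ show that $g\mapsto\tau(bM_g)$ is translation invariant. It therefore equals $\varphi(b)\int g$, where $\varphi(b)=\tau(b\,\mathrm{Im}\,K(i\eta))/\pi$ for any $\eta$. Lemma 2 and Fatou's lemma give $\varphi(\beta)>0$.

Fix $c_0>0$ so that the pairs violating $c_0\le|A_a|,|A_b|\le1/c_0$ have weight $m\le\varphi(\beta)/2$. Take $g=\gamma^{-1}1_{[0,\gamma]}$ and $\delta>0$. In the equation $FM_g(1-F)=0$ we make three changes, each costing at most $\delta$ in $\|\cdot\|_1$.

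1. Replace $F$ by a cosine polynomial $\tilde F\in[0,1]$ in $\pi r$, continuous in $E$ and $u$. The cost is at most $2\varphi(|F-\tilde F|^2)^{1/2}$, for every $\gamma$.
2. Discard atypical pairs, and replace $\psi_a$ by a combination of $\sin k_{a+n}x$ with $n$ bounded. This is possible because real combinations of the $e^{i\pi nr}$ are dense in complex $L^4[0,1]$. The cost is again uniform in $\gamma$.
3. For a large fixed $N$, discard $(a,b)$ if some $(a+n,b+m)$ with $0<|n|+|m|\le N$ has energy within $\gamma/L$ of its own. By Lemma 1(b), the cost is small for small $\gamma$.

Call the modified vectors $\tilde\phi_{ab}$. Each $\tilde F\tilde\phi_{ab}$ is a combination of $\cos(\pi nx/L)$, with $n$ at bounded distance from $a\pm b$, and it vanishes at $x=0,L$. For large $N$, the geometry in Lemma 3 shows that distinct remaining pairs $a<b$ use disjoint frequencies. These vectors are thus orthogonal, and so are the $(1-\tilde F)\tilde\phi_{ab}$.

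The trace norm of the modified matrix is consequently the sum of the trace norms of its terms. Undoing the replacement in step 2, we obtain

$$\lim_LL^{-1}\Big\langle{\sum}'g(\tilde e_{ab})\,\|\tilde F\phi_{ab}\|\,\|(1-\tilde F)\phi_{ab}\|\Big\rangle=O(\delta),$$

where the sum runs over the remaining pairs.

However, $\|\tilde F\phi_{ab}\|^2=\int\tilde F^2|A_aA_b|^2dr+o(1)$. The left side is therefore at least $c_0^8\varphi(\beta)/2-O(\delta)$, a contradiction for small $\delta$. ∎

## IV. A SINGLE COLLISION

On the clean chain, the interaction acts as a random potential on the line $x_1=x_2$. This is a surface scattering problem, of the kind studied in Ref. [16].

**Lemma 5.** *The operator $\alpha+U$ has an inverse $G$ affiliated with $\mathcal L$. Put*

$$J=\kappa G,\qquad S=-P-2i\kappa G\kappa,\qquad \bar S=\mathbb ES,\qquad \mathring S=S-\bar S .$$

*(a) $S$ is unitary on $P$, and $\frac\pi2(4+\bar U)^{-2}\le\|J\|_2^2<\infty$.*

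*(b) The symbol $D=(P-|\bar S|^2)^{1/2}$ is positive almost everywhere on $P$.*

*(c) If $f\mathring S=\mathring Sg$ for symbols $f,g$, then on $P$ they are equal and independent of $p$.*

*Proof.* Let $G_\varepsilon=(\alpha+U-i\varepsilon)^{-1}$, so that $\mathrm{Im}\,G_\varepsilon=G_\varepsilon^*(\kappa^2+\varepsilon)G_\varepsilon$. We have $G_\varepsilon(y,y)=(U_y-\Sigma)^{-1}$ with $\Sigma$ independent of $U_y$. Since $U_y$ has a bounded density, $\tau(\mathrm{Im}\,G_\varepsilon)\le C$.

Thus $\|\varepsilon G_\varepsilon\|_2\to0$, and $(\alpha+U)G_\varepsilon=1+i\varepsilon G_\varepsilon$ tends boundedly to 1. So $G$ exists. Moreover, $\kappa G_\varepsilon=J(1+i\varepsilon G_\varepsilon)$ is bounded in $\|\cdot\|_2$. Fatou's lemma gives $\|J\|_2<\infty$, and then $\kappa G_\varepsilon\to J$ in $\|\cdot\|_2$.

Unitarity follows from $G-G^*=2iG\kappa^2G^*$. The lower bound follows from $\kappa=J(\alpha+U)$ and

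$$\tau(\kappa^2)=\frac18\int_0^{2\pi}\frac{dp}{2\pi}\,\frac{\pi c^2}2=\frac\pi2 .$$

Now fix a typical $E$, and let $j=J|0\rangle$. We claim that its Fourier transform is almost surely nonzero for almost every open channel $p$.

As a function of any single $U_y$, $\hat j(p)$ is an almost everywhere limit of fractional linear functions. It is therefore fractional linear itself, and vanishes either identically or at no more than one point. The event $\hat j(p)=0$ is thus almost surely unchanged when any $U_y$ is resampled, so it has probability 0 or 1. If the probability were 1 on a set $\Omega$ of open channels of positive measure, then $1_\Omega\kappa=1_\Omega J(\alpha+U)=0$, which is false. This proves the claim.

Let $S'$ be obtained by resampling $U_0$ to $U_0'$. In the rank-one resolvent formula for $G_\varepsilon$, the coefficient is

$$(U_0'-U_0)\,\frac{U_0-\Sigma}{U_0'-\Sigma}.$$

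Both this number and its reciprocal are tight as $\varepsilon\to0$. Hence, almost surely, $S'-S$ is a nonzero multiple of $jj^T$. Its momentum kernel is nonzero for almost all pairs of open channels.

If $D$ vanished on $\Omega$, then $(S'-S)1_\Omega=0$. This proves (b). In (c) we have $f(S'-S)=(S'-S)g$, so $f(p)=g(p')$ for almost all open $p,p'$. ∎

## V. REPEATED COLLISIONS

### A. Only ladder terms survive

A *word* is a product $X_0\ell_1X_1\cdots\ell_nX_n$, where the $X_i$ are diffuse and independent of $U$, and $\ell_i\in\mathcal L$ with $\mathbb E\ell_i=0$. The next lemma is related to asymptotic freeness over the diagonal [17].

**Lemma 6.** *(a) Every word $W$ is diffuse, and $\mathbb E(\ell W)=0$ for centered $\ell\in\mathcal L$.*

*(b) Let $Z=V'^*YV$, where $Y$ is independent of $U$, and each of $V,V'$ is either 1 or a product $\ell W$ as in (a). For centered $\ell,\ell'\in\mathcal L$,*

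$$\mathbb E(\ell'^*Z\ell)=\mathbb E\big(\ell'^*(\mathbb EZ)\ell\big),\qquad \mathbb S(Z\ell)=0 .$$

*(c) For $Y\in\mathcal W$, $\ \mathbb E(\ell'^*Y\ell)=\mathbb E\big(\ell'^*(\mathbb SY)\ell\big)\in\mathcal B$.*

*Proof.* By density and linearity, and after absorbing shifts, we may assume that every $\ell$ is diagonal. Its entry $\ell_x$ is then bounded, centered, and depends only on $E$ and the $U_y$ with $|y-x|\le m$.

Resampling the interaction near a site $z$ changes a word by boundedly many terms

$$c\,W_1|z'\rangle\langle z''|W_2 .\tag{8}$$

Here $c$ is bounded, $z',z''$ are near $z$, and $W_1,W_2$ are shorter words evaluated at the original $U$.

(a) We use induction on the length. Suppose $W$ and all shorter words are diffuse. In row $x$ of $\mathbb E(\ell W)$, we may subtract from $W$ its version resampled near $x$. By (8), the norm of this row is bounded by finitely many terms $C\,\mathbb E|W_1(x,z')|$ with $z'$ near $x$. These vanish in mean square, so $\mathbb E(\ell W)=0$.

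A word $W$ of the next length therefore has $\mathbb EW=0$. Let $\nabla_z$ be the change on resampling $U_z$. The fourth-moment Efron–Stein inequality [18] states that

$$\mathbb E|W_{xy}-\mathbb EW_{xy}|^4\le C\,\mathbb E\Big(\sum_z|\nabla_zW_{xy}|^2\Big)^2 .$$

Insert (8) and sum over $y$. The matrix $|W_2(z,y)|^2$ has bounded row and column sums, and hence bounded norm. The result is at most a finite sum of terms $C\,\mathbb E\sum_z|W_1(x,z)|^4$. So $W$ is diffuse.

(b) Let $\mu_x$ be the largest modulus of an entry in a row or column near $x$, among all subwords of $V$ and $V'$. By (a), $\langle\sum_x\mu_x^2\rangle=o(L)$. Consider the entry $\mathbb E(\bar\ell'_xZ_{xy}\ell_y)$.

If $|x-y|\le4m$, resample both neighborhoods in $Z$. This changes $Z_{xy}$ by $O(\mu_x)$ and makes it independent of $\ell'_x$ and $\ell_y$. This proves the first identity for these entries. It also proves the second, which involves only entries at bounded distance from the diagonal.

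If $|x-y|>4m$, the entry on the right side vanishes. On the left we may replace $Z_{xy}$ by its double difference under resampling near $x$ and near $y$. Each resulting term is a product of at least three matrix entries, exactly one of which contains $Y$. One entry joins the two neighborhoods. Among the others, at least one is an entry of a word or of its adjoint.

The term is thus bounded by $C(\mu_x+\mu_y)|Z'(x',y')|$. Here $Z'$ is one of finitely many bounded matrices, and $x',y'$ are near $x,y$. The sum of its squares over $x,y$ has mean $o(L)$.

(c) The matrix $\mathbb E(\ell'^*Y\ell)$ is banded, with entries $Y_{xy}\mathbb E(\bar\ell_x'\ell_y)$. The diffuse part $Y-\mathbb SY$ does not contribute. ∎

### B. The return operator

From here on, in expressions involving $R$ or $S$, the symbol 1 stands for $P$ and inverses are taken on $P$. Since $\mathrm{Im}\,K\ge0$, there is a contraction $R(\zeta)\in P\mathcal WP$ with

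$$\kappa K\kappa=i(1+R)(1-R)^{-1}.$$

It describes the motion from one collision to the next. Put $Y=(1-R^*)\kappa K_O\kappa(1-R)$. Then $Y\in\mathcal W$ and

$$0\le Y\le1-R^*R,$$

with equality on the right for $O=1$. Lemma 2 gives

$$\lim_{\eta\to\infty}\|R(i\eta)\|_2=0,\qquad \lim_{\eta\to0}\tau\big(1-R(i\eta)^*R(i\eta)\big)=0 .\tag{9}$$

By (5), $K(\zeta)-K(i)$ is holomorphic in $\|\cdot\|_1$. The resolvent identity shows that $R$ is too. Being bounded, $R$ is holomorphic in norm.

For $n\ge0$, the symbol $\mathbb S[R(\bar SR)^n]$ is holomorphic in $\zeta$. It is also invariant under real translations of $\zeta$, since $\theta_s$ fixes symbols. It is therefore constant, and by (9) it is zero. Lemma 3 now shows that every $R(\bar SR)^n$ is diffuse.

Expanding $S=\bar S+\mathring S$ and using Lemma 6(a), we find

$$\mathbb S\big[(SR)^n\big]=0\qquad(n\ge1).\tag{10}$$

By the mean ergodic theorem, $1-SR$ has trivial kernel. The same holds for $1-\bar SR$.

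Next, $K=K_0+2i\kappa^{-1}R(1-R)^{-1}\kappa^{-1}$ and $JU\kappa^{-1}=(1-S)/2$. Hence

$$J(1+UK)=i(1-SR)(1-R)^{-1}\kappa^{-1}.$$

The kernel of $1+UK$ thus lies off $P$. There $1+UK$ agrees with the invertible operator $(\alpha+U)K_0$, so the kernel is trivial. The matrix $Q$ in (4) consequently has the limit

$$Q=J^*NJ,\qquad N=(1-SR)^{-1*}\,Y\,(1-SR)^{-1}.\tag{11}$$

### C. Conservation of probability

For $0<\rho<1$, define $N_\rho$ as in (11) with $\rho SR$ in place of $SR$. Put $f_\rho=\mathbb SN_\rho$.

**Lemma 7.** *We have $0\le f_\rho\le P$. As $\rho\to1$, $f_\rho$ converges weakly to a symbol $f$, which equals $P$ for $O=1$. For bounded $b(r)\ge0$,*

$$\tau(bQ)=\tau(b\,f\,JJ^*).\tag{12}$$

*Proof.* Let $\Phi_\rho=\mathrm{Re}\,[(1+\rho SR)(1-\rho SR)^{-1}]$. Then $0\le N_\rho\le\Phi_\rho$, and $\mathbb S\Phi_\rho=P$ by (10). As $\rho\to1$, $\Phi_\rho$ converges in measure to an operator $\Phi$, which is $N$ for $O=1$. Fatou's lemma gives $\tau(\Phi)\le\tau(P)$.

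To prove equality, put $e_\rho=(1+\Phi_\rho(i)/n)^{-1/2}$. The function $\Phi_\rho(\zeta)$ is positive and harmonic, so Harnack's inequality gives $e_\rho\Phi_\rho(\zeta)e_\rho\le C(\zeta)n$. Take the trace, let $\rho\to1$ by bounded convergence, and then let $n\to\infty$ by monotone convergence. This shows that $\tau(\Phi(\zeta))$ is harmonic.

It is also bounded and independent of $\mathrm{Re}\,\zeta$, and hence constant. As $\zeta\to i\infty$, $\Phi\to P$ in measure. So $\tau(\Phi)=\tau(P)$.

Now let $0\le B\le1$ in $\mathcal M$. Apply Fatou's lemma to $N_\rho$ and $\Phi_\rho-N_\rho$, each tested against $B$ and $1-B$. The four inequalities add up to an equality. Hence $\tau(BN_\rho)\to\tau(BN)$, and $f=\mathbb SN$.

Finally, put

$$N_0=(1-\rho\bar SR)^{-1},\qquad X=\rho RN_0,\qquad Y_0=N_0^*YN_0 .$$

Then $X$ is diffuse, and for small $\rho$

$$N_\rho=\sum_{n,m\ge0}\big[(\mathring SX)^n\big]^*\,Y_0\,(\mathring SX)^m .\tag{13}$$

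Lemma 6(b) gives $\tau(b\,\ell N_\rho)=\tau(b\,\ell f_\rho)$ for every $\ell\in\mathcal L$. This extends to all $\rho<1$ by analyticity, and then to $\rho=1$. Letting $\ell$ increase to $JJ^*$ proves (12). ∎

### D. Loss of memory

Apply Lemma 6 to (13). Terms with exactly one of $n,m$ equal to zero have mean zero. In the other terms, the outermost factors $\mathring S$ are removed one pair at a time, and each intermediate mean lies in $\mathcal W$. We obtain

$$f_\rho=y+\mathcal Pf_\rho,\qquad y=\mathbb SY_0,\qquad \mathcal Pg=\mathbb S\big[X^*\,\mathbb E(\mathring S^*g\mathring S)\,X\big].\tag{14}$$

By analyticity, this holds for all $\rho<1$. It is the equation of a Markov chain in position and momentum, with source $y$.

Since $N_0=1+\bar SX$, direct multiplication gives

$$X^*D^2X+N_0^*(1-\rho^2R^*R)N_0=1+\bar SX+X^*\bar S^* .\tag{15}$$

Applying $\mathbb S$ to (15), and to its analogue for $X=(1-\rho R\bar S)^{-1}\rho R$, yields

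$$\mathbb S(X^*D^2X)\le1,\qquad \mathbb S(XD^2X^*)\le1 .\tag{16}$$

Multiplying (15) by $D$ on both sides gives

$$DY_0D\le1-|DXD-\bar S^*|^2\le1 .$$

So $Y^{1/2}N_0D$ is a contraction. By (16), $\|N_0D\|_2\le2$, and therefore

$$\tau(D^2y)=\|Y^{1/2}N_0D\|_2^2\le\|Y^{1/2}N_0D\|_1\le2\,\tau(1-R^*R)^{1/2}.$$

Put $C_\rho(\zeta)=\mathring SXD$. We expand the square of a commutator, using (14), (16) and $\mathbb E\mathring S^*\mathring S=\mathbb E\mathring S\mathring S^*=D^2$:

$$\big\|[f_\rho,C_\rho]\big\|_2^2\le2\tau\big(D^2f_\rho(f_\rho-\mathcal Pf_\rho)\big)\le2\tau(D^2y)\le4\,\tau(1-R^*R)^{1/2}.\tag{17}$$

So far all quantities are evaluated at $\zeta=i\eta$. We now keep $f_\rho$ fixed and vary $\zeta$ in $C_\rho(\zeta)$. The commutator is bounded and holomorphic. Its norm does not depend on $\mathrm{Re}\,\zeta$, because of $\theta_s$. By the maximum principle, the bound (17) holds for all $\mathrm{Im}\,\zeta\ge\eta$.

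As $\rho\to1$, $C_\rho(\zeta)$ converges in measure and stays bounded in $\|\cdot\|_2$. It therefore converges in $\|\cdot\|_1$, and the bound passes to weak limits of $f_\rho$. Let $\rho\to1$, and then let $\eta\to0$ along a sequence on which $f$ has a weak limit $f_*$. By (9),

$$f_*\mathring SXD=\mathring SXDf_*,\qquad X=R(1-\bar SR)^{-1},\tag{18}$$

for every $\zeta$.

By Lemma 5(b), we can define the symbol $g=D^{-2}\mathbb E(\mathring S^*f_*\mathring S)$. Multiplying (18) by $\mathring S^*$ and averaging over $U$ gives $gX=Xf_*$. Substituting this into (18) gives

$$(f_*\mathring S-\mathring Sg)R(\zeta)=0 .$$

By (9), $R(i\eta)R(i\eta)^*\to P$ as $\eta\to0$, so $f_*\mathring S=\mathring Sg$.

Lemma 5(c) shows that $f_*=g$ is independent of $p$ on $P$. It commutes with $X$, and hence with $R=X(1+\bar SX)^{-1}$. Viewed as a function of $(E,u,r)$, it commutes with every $K(\zeta)$. By Lemma 4, $f_*$ does not depend on the starting position $r$.

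### E. Proof of the theorem

Divide $[0,1]$ into $n$ equal intervals $I_i$. Construct the symbols $f_*^{(i)}$ for them along a common sequence $\eta\to0$. By linearity in $O$ and Lemma 7, $\sum_if_*^{(i)}=P$.

Let $b_i(r)=\mathrm{dist}(r,I_i)$, so that $\int_0^1b_i\,dr\ge\frac14-\frac1n$. By (4), Fatou's lemma and (12), the left side of (3) is at least

$$\frac8\pi\sum_i\tau\big(b_i\,f_*^{(i)}JJ^*\big).$$

Neither $f_*^{(i)}$ nor $J$ depends on $r$, so the integral over $r$ factors out. By Lemma 5(a), the sum is at least

$$\Big(\frac14-\frac1n\Big)\frac8\pi\|J\|_2^2\ \ge\ \Big(1-\frac4n\Big)\frac1{(4+\bar U)^2}.$$

Letting $n\to\infty$ proves (3), and with it the theorem. ∎

## VI. CONCLUSIONS

We have proved that $\lambda_2/\lambda_1$ diverges at weak disorder for every bounded i.i.d. on-site interaction with a bounded density. The fraction of the chain traveled in (2) is independent of $L/\lambda_1$. Thus, in the weak-disorder limit, the effect does not fade as the chain is made longer.

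The correlations emphasized in Ref. [5] are all contained in the return operator $R$, which we never replace by a random matrix. Their influence is limited because the number of open channels grows with $\lambda_1$, and distant channels see asymptotically independent parts of the disorder. A returning wave then cannot refocus on the site that scattered it, and the ladder equation (14) becomes exact.

Three questions remain open here. First, the argument gives no rate, so it neither confirms nor refutes the exponent in Eq. (1). Second, our $\lambda_2$ measures wave-packet spreading on chains of arbitrary finite length. We make no claim about the asymptotic decay rate of eigenfunctions on the infinite chain. Third, a strictly uniform interaction conserves momentum in each collision, so that $\mathring S=0$ and the proof does not apply. Objection (A) concerns that case. Our result does show that no bound $\lambda_2\le C\lambda_1$ for the Hubbard model could survive an arbitrarily weak random variation of $U$.
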